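# All-or-Nothing Relay Activation in a Large Decentralized Wireless Network: The Exact Outage Probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the relay activation probability that minimizes the outage probability of a Poisson network mixing decode-and-forward with direct transmission. Altieri, Rey Vega, Piantanida and Galarza showed that an approximate upper bound on this probability is minimized by using all relays or none, when the relays are close to their sources and a load parameter $\nu$ is below $0.38$. We prove this rule for the exact outage probability, for every rate, relay density and selection cone. It holds for path loss exponents $\alpha\le4$ when $\nu\le1/4$, and for $\alpha\le6$ when $\nu\le1/20$. Under the far-field interference approximation it holds for every $\alpha>2$ when $\nu\le1/2$. For dense relays we find the sharp thresholds that replace $0.38$. Finally, we show that the rule is false in general: for large $\alpha$, a fractional activation probability can be strictly better at arbitrarily small outage probabilities.

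**Index Terms:** Cooperative communication, decode and forward, outage probability, Poisson point processes, Kneser–Poulsen theorem, Nash inequality.

## I. Introduction

A relay helps its own link and interferes with every other link. In a network without coordination, a simple way to trade these effects is to let each relay transmit independently with probability $p$. The design problem is then to minimize the *outage probability* (OP) of a typical link over $p$.

Altieri, Rey Vega, Piantanida and Galarza [1] posed this problem for full-duplex *decode-and-forward* (DF) relaying [2] in a Poisson network. They concluded that, in the high reliability regime, the best choice is $p=0$ or $p=1$. We call this the *all-or-nothing rule*.

Their analysis makes three simplifications. Each interfering source and its relay are merged into one point, the two DF outage events are separated by a union bound, and a second-order term is discarded. The resulting expression is concave in $p$ when the load $\nu$ is below $0.38$ and the relays are sufficiently close to their sources [1, Thm. IV.1]. Here $\nu$ is defined so that the OP of a network using only *direct transmission* (DT) is $1-e^{-\nu}$.

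Concavity of an approximate upper bound does not locate the minimum of the true OP. The natural question is whether the rule holds for the true OP at small load, with no restriction on the other parameters. We show that it does for $2<\alpha\le6$, and that it does not for large $\alpha$.

### A. Related Work

The OP of DT in a Poisson field with Rayleigh fading goes back to [3]. The model and the problem studied here are those of [1], which also expresses the OP through the joint Laplace transform of the interference. The effect of correlated interference on a relayed link is analyzed in [4]–[6]. In those works the interferers do not use relays, so the activation problem does not arise.

Tong and Haenggi [7] proved a related binary rule for the throughput of a network mixing half-duplex and full-duplex links. Their success probabilities are exponentials of linear functions of the densities. The DF success probability is not of this form, since it involves two receivers, a sum of two faded signals and a random relay position. We know of no earlier result on the minimizer of the exact OP in the model of [1].

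Our proofs use two published inequalities. One is the planar Kneser–Poulsen theorem of Bezdek and Connelly [8]. The other is Nash's inequality, applied to the heat flow as in [9], with the sharp constant of Carlen and Loss [10].

### B. Main Contributions

The main contribution is Theorem IV.1, which proves the all-or-nothing rule for the exact OP with no assumption on how close the relays are. Theorem IV.2 treats the dense-relay regime of [1] for every $\alpha$ and gives sharp load thresholds. Theorem IV.3 shows that an upper bound on $\alpha$ is necessary. In particular, fractional optima do occur in the high reliability regime, contrary to a remark at the end of [1, Sec. IV].

Section II describes the network. Section III derives the OP and bounds its derivative. Section IV states the results on the optimal activation probability, Section V evaluates the thresholds, and Section VI lists what remains open. The proofs are in the appendices.

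### Notation

Integrals without limits are over $\mathbb R^2$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mathbb R^2)$. The symbol $|\cdot|$ denotes Euclidean length or area, and $B(x,\rho)$ is a disc. Throughout, $\beta=2/\alpha\in(0,1)$.

## II. General considerations and network model

### A. The Model

We use the independently marked Poisson model of [1].

- The sources form a homogeneous Poisson process of density $\lambda$. Each has a destination at distance $D$ in a uniformly random direction.
- Each source has a potential relay. Its offset has the law of the nearest point of a Poisson process of density $\lambda_{in}$, within a cone of aperture $\phi_0\in(0,2\pi]$ centered on the direction of the destination. As in [1], $\sigma_{in}^2=1/(2\pi\lambda_{in})$.
- Each relay is active with probability $p$. All marks are independent across sources.
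- Nodes transmit with unit power. The path loss at distance $\rho$ is $\rho^{-\alpha}$ with $\alpha>2$, and all links have independent unit exponential power gains. A source and its relay use uncorrelated codebooks.

The typical source is at the origin, its destination is at $d=(D,0)$, and its relay is at $r$. The distance $|r|$ is Rayleigh with parameter $\varsigma$, where $\varsigma^2=2\pi\sigma_{in}^2/\phi_0$, and the angle of $r$ is uniform on $(-\phi_0/2,\phi_0/2)$.

An interfering source has a uniformly random orientation, so its relay offset $k$ is Gaussian with covariance $\varsigma^2I$. Define
$$\mathsf K\varphi(x)=\mathbb E\,\varphi(x+k).$$
Then $\mathsf K=e^{s\Delta}$ with $s=\varsigma^2/2$. We call this the *exact model*.

The far-field approximation of [1] moves both nodes of each interfering cluster to a common point. By the displacement theorem [11], this amounts to taking $\mathsf K$ to be the identity while keeping the law of $r$. We call this the *far-field model*.

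### B. Outage Events

Let $R>0$ be the rate and $T=2^R-1$. Let $I_d$ and $I_r$ be the interference powers at $d$ and $r$, and let $H_{sd},H_{sr},H_{rd}$ be the power gains in the typical cluster. DT succeeds when $H_{sd}D^{-\alpha}\ge TI_d$. DF succeeds when
$$H_{sr}|r|^{-\alpha}\ge TI_r\quad\text{and}\quad H_{sd}D^{-\alpha}+H_{rd}|r-d|^{-\alpha}\ge TI_d .$$
The typical cluster uses DF if its relay is active and DT otherwise. We write $P(p)$ for its OP and $S(p)=1-P(p)$.

Put
$$g(x)=\frac{TD^\alpha}{TD^\alpha+|x|^\alpha},\qquad a=\int g=\frac{\pi^2\beta}{\sin\pi\beta}\,T^\beta D^2,\qquad \nu=\lambda a .$$
The load $\nu$ is the quantity $\lambda_s\delta D^2$ of [1].

## III. The outage probability of the network

Let $\xi$ be uniform on $(0,1)$ and independent of everything else. Define
$$t=\frac{T}{\xi D^{-\alpha}+(1-\xi)|r-d|^{-\alpha}},\qquad w=T|r|^\alpha,$$
$$g_1(x)=\frac{t}{t+|x-d|^\alpha},\qquad g_2(x)=\frac{w}{w+|x-r|^\alpha},\qquad f_i=1-g_i .$$
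Set $f=f_1f_2$, $q=1-f$ and $v=fg_1$, so that $v=t\,\partial_tq$. Finally, let
$$\Lambda=\lambda\Big[(1+p)\int q-p\langle q,\mathsf Kq\rangle\Big],\qquad M=t\,\partial_t\Lambda=\lambda\Big[(1+p)\int v-2p\langle v,\mathsf Kq\rangle\Big].\tag{1}$$

**Theorem III.1.** *In both models,*
$$S(p)=(1-p)e^{-\nu(1+bp)}+pS_1(p),\qquad S_1(p)=\mathbb E_{r,\xi}\big[(1+M)e^{-\Lambda}\big],\tag{2}$$
*where $b=1-\langle g,\mathsf Kg\rangle/a\in[\beta,1)$. In the far-field model, $b=\beta$.*

*Proof:* See Appendix A.

The number $b$ is the interference cost of a relay to a DT link, relative to the cost of a source. We need to compare it with the cost of a relay to a DF link. For fixed $(r,\xi,p)$, put
$$z=\Lambda-\ln(1+M),\qquad m=\partial_pz,\qquad \tau=\frac1{1+M},\qquad h=q-\tau v,$$
$$y=\lambda\int h,\qquad \epsilon=\lambda\tau^2\|v\|^2,\qquad X=X(M)=\ln(1+M)-\frac M{1+M}.$$
Thus $S_1=\mathbb Ee^{-z}$. Differentiating (1) in $p$ and expanding $\langle h,\mathsf Kh\rangle$ gives
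$$m=y-\lambda\langle h,\mathsf Kh\rangle+\lambda\tau^2\langle v,\mathsf Kv\rangle,\qquad y+pm=\Lambda-\tau M=z+X.\tag{3}$$

The next lemma bounds $m$ uniformly in the position of the relay.

**Lemma III.1.** *The following hold for every $(r,\xi,p)$.*

1. *$0\le M\le\beta\Lambda$.*
2. *$\epsilon\le\frac{\beta(1+\beta)}6\,y$ and $\epsilon\le\frac{\beta(1-\beta^2)}6\,\tau^2\Lambda$.*
3. *In the far-field model, $m\le\beta y$.*
4. *In the exact model, for every $u\in(0,\infty]$,*
$$m\le\beta_\gamma y+\gamma\epsilon+\eta\,\nu\,c(b),\qquad c(b)=\frac{0.4\,(b-\beta)}{\beta(1-\beta)(1-b)},\tag{4}$$
*where $\eta=e^{-u}$, $\gamma=1-(1+u)e^{-u}$ and $\beta_\gamma=\beta+\gamma(1-\beta)$. For $u=\infty$ we take $\eta=0$ and $\gamma=1$.*

*Proof:* See Appendix B.

## IV. Optimal relay activation probability

We do not try to prove concavity for all relay densities. We show instead that once the mixed network is as good as pure DT, activating more relays always helps.

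**Theorem IV.1 (All-or-nothing rule).** *Let $R$, $D$, $\sigma_{in}$ and $\phi_0$ be arbitrary, and assume one of the following:*

- *(a) the exact model, $2<\alpha\le4$ and $\nu\le1/4$;*
- *(b) the exact model, $2<\alpha\le6$ and $\nu\le1/20$;*
- *(c) the far-field model, $\alpha>2$ and $\nu\le1/2$.*

*If $p\in(0,1]$ and $P(p)\le P(0)$, then $P'(p)<0$. Consequently,*
$$P(p)>\min\{P(0),P(1)\}\qquad\text{for all }0<p<1 .$$

*Proof:* See Appendix C.

The optimal policy is therefore to activate all relays if $S_1(1)>e^{-\nu}$, and none otherwise.

**Remark IV.1.** The proof does not use the law of $r$. Part (c) thus holds for any relay position law with no mass at $0$ or $d$. Parts (a) and (b) use only that the offsets of the interfering relays are Gaussian.

The results of [1] concern small $\sigma_{in}$. In that regime we can determine the load thresholds exactly, for every $\alpha$.

**Theorem IV.2 (Sharp thresholds for dense relays).** *In the exact model, fix $\alpha>2$, $R$, $D$, $\phi_0$ and $\lambda$, and put*
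$$\nu_c=\frac{4\alpha}{\alpha+8+\sqrt{\alpha^2+32}},\qquad \nu_t=\frac{2\alpha}{\alpha+2}.$$
*For all sufficiently small $\sigma_{in}$, the following hold.*

1. *$P$ is strictly concave on $[0,1]$ if $\nu<\nu_c$, and is not concave if $\nu>\nu_c$.*
2. *The point $p=1$ is the unique minimizer if $\nu<\nu_t$, and is not a minimizer if $\nu>\nu_t$.*
3. *If $\nu_t<\nu<2$, every minimizer lies in $(0,1)$. As $\sigma_{in}\to0$, the minimizers converge to $\alpha(2-\nu)/(2\nu)$.*

*Proof:* See Appendix D.

Both thresholds increase with $\alpha$, and they tend to $1/2$ and $1$ as $\alpha\to2$. Hence, for the exact OP, the best constants valid for all $\alpha$ in place of the $0.38$ of [1, Thms. IV.1 and IV.2] are $1/2$ and $1$, respectively.

Part 3 shows that Theorem IV.1 needs a bound on the load. The next theorem shows that, in the exact model, it also needs a bound on $\alpha$.

**Theorem IV.3 (Failure for large exponents).** *Consider the exact model.*

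1. *Let $D=1$ and $\phi_0=\pi$. For every sufficiently small $\sigma_{in}$ there exist $\theta\in(0.49,0.51)$, $\delta_0>0$ and $\alpha_0$ such that, for every $\alpha\ge\alpha_0$ and $T=\theta^\alpha$,*
$$\lim_{\lambda\to0}\frac{P(1/2)}{\min\{P(0),P(1)\}}\le1-\delta_0 .$$
2. *For every $\alpha\ge4$ and all $R$, $D$, $\sigma_{in}$ and $\phi_0$,*
$$\lim_{\lambda\to0}\frac{\min_pP(p)}{\min\{P(0),P(1)\}}\ge\frac78 .$$

*Proof:* See Appendix E.

The reason for the failure is geometric. For large $\alpha$, an interferer causes a DT outage when it falls in one disc, and a DF outage when it falls in either of two smaller discs. The two discs can have less total area and still be more exposed to the relays of nearby sources. The far-field model removes this effect, which explains why part (c) of Theorem IV.1 holds for every $\alpha$.

## V. Numerical values

The table evaluates the thresholds for the exact model. The all-or-nothing rule holds at every relay density when $\nu$ is at most the value in the second column.

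| $\alpha$ | Load in Thm. IV.1 | OP of DT at that load | $\nu_c$ | $\nu_t$ |
|---|---|---|---|---|
| 3 | 1/4 | 0.221 | 0.690 | 1.200 |
| 4 | 1/4 | 0.221 | 0.845 | 1.333 |
| 5 | 1/20 | 0.049 | 0.973 | 1.429 |
| 6 | 1/20 | 0.049 | 1.079 | 1.500 |

The simulations of [1] with $\lambda=10^{-4}$, $D=10$, $R=0.5$ and $\alpha=4$ have $\nu\approx0.032$. Theorem IV.1 covers them for every $\sigma_{in}$ and $\phi_0$.

## VI. Summary and Final Remarks

The all-or-nothing rule of [1] holds for the exact OP at small load for all $2<\alpha\le6$, whatever the rate and the relay geometry. It fails for large $\alpha$, although at vanishing load the best fractional policy lowers the OP by at most one eighth.

We have not determined the exponent at which the rule first fails. The counterexample gives no explicit $\alpha_0$, and its rate tends to zero as $\alpha$ grows. We do not claim that the load constants in Theorem IV.1 are optimal. We have also not treated the variant of DF in [4], in which the link falls back to DT when the relay cannot decode.

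## Appendix

### A. Proof of Theorem III.1

We can write $(H_{sd},H_{rd})=W(\xi,1-\xi)$, where $W$ is a Gamma$(2,1)$ variable independent of $\xi$. DF succeeds when $W\ge tI_d$ and $H_{sr}\ge wI_r$. Given $(r,\xi)$, this has probability
$$\mathbb E\big[(1+tI_d)e^{-tI_d-wI_r}\big]=(1-t\partial_t)\,\mathbb Ee^{-tI_d-wI_r}.$$
The Laplace functional of the marked process [11] gives $\mathbb Ee^{-tI_d-wI_r}=e^{-\Lambda}$, where
$$\Lambda=\lambda(1-p)\int(1-f)+\lambda p\,\mathbb E_k\int\big(1-f(x)f(x+k)\big)\,dx.\tag{5}$$
This agrees with (1). Taking $w=0$ and $t=TD^\alpha$ gives the DT term.

The integral $\int g_1^n$ is proportional to $t^\beta$, and $t\partial_tg_1=f_1g_1$. Hence $\int g_1^{n+1}=(1-\beta/n)\int g_1^n$, and in particular
$$\int f_1g_1=\beta\int g_1,\qquad \int f_1^2g_1^2=\frac{\beta(1-\beta^2)}6\int g_1.\tag{6}$$
Likewise $\|g\|^2=(1-\beta)a$. Since $0<\langle g,\mathsf Kg\rangle\le\|g\|^2$, we get $b\in[\beta,1)$, with $b=\beta$ when $\mathsf K$ is the identity. ∎

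*Differentiation under the expectation.* Both $\Lambda$ and $M$ are affine in $p$. Their coefficients are bounded by a constant times $\Lambda_0=\lambda\int q$, and $\Lambda\ge\Lambda_0$. So each $p$-derivative of $(1+M)e^{-\Lambda}$ is bounded by an absolute constant, and we may differentiate $S_1$ under the expectation.

### B. Proof of Lemma III.1

*1) Dilations.* We use the following result [8, Cor. 1]. If the centers of finitely many discs in the plane, of arbitrary radii, are rearranged so that no distance between centers increases, then the area of their union does not increase.

Let $F_1,\dots,F_n$ be continuous distribution functions of independent positive radii $\rho_i$, and let $x_i\in\mathbb R^2$. Then
$$\mathcal A(\varrho):=\int\Big(1-\prod_iF_i(|x-x_i|/\varrho)\Big)dx=\varrho^2\,\mathbb E\Big|\bigcup_iB(x_i/\varrho,\rho_i)\Big| .$$
Therefore $\mathcal A(\varrho)\le\varrho^2\mathcal A(1)$ for $\varrho\ge1$.

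Each integral in (5) has this form, and dilating by $\varrho$ multiplies $t$ and $w$ by $\varrho^\alpha$. With $\mathcal D=t\partial_t+w\partial_w$, we obtain $\mathcal D\Lambda\le\beta\Lambda$. Since $\Lambda$ increases in $t$ and in $w$, part 1 follows.

Now freeze $\tau\in(0,1]$ and write $1-h=f_2F$, where $F=f_1(1+\tau g_1)$. We have $dF/df_1=1+\tau-2\tau f_1\ge0$, so $F$ is a distribution function in the variable $|x-d|$. The same argument gives $\int\mathcal Dh\le\beta\int h$. Direct computation shows that
$$\mathcal Dh=f_2g_2F+f_2\,f_1g_1(1+\tau-2\tau f_1),$$
$$h(1-h)+\tau^2v^2=f_2g_2F+f_2^2\,f_1g_1(1+\tau-2\tau f_1).$$
The second expression is at most the first. Integrating,
$$\lambda\|h\|^2\ge(1-\beta)y+\epsilon.\tag{7}$$
When $\mathsf K$ is the identity, (3) and (7) give part 3.

For part 2, the bound $v\le f_1g_1$ and (6) give
$$\epsilon\le\frac{\beta(1-\beta^2)}6\,\tau^2\lambda\int g_1 .$$
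It remains to note that $\Lambda\ge\lambda\int g_1$, and that $y\ge\lambda\int(1-F)\ge(1-\beta)\lambda\int g_1$.

*2) A bound on $\|\nabla h\|$.* Let $V$ be any of $F$, $f_2$ and $f_2F$. It is $C^2$ because $\alpha>2$, and $\nabla V=O(|x|^{-\alpha-1})$ at infinity. Away from its zeros, $V^2\Delta\ln V=V\Delta V-|\nabla V|^2$. Integration by parts gives
$$2\|\nabla V\|^2=-\int V^2\Delta\ln V.\tag{8}$$

The function $\ln F$ is concave in the harmonic function $\ln|x-d|$. Indeed, its derivative in that variable is
$$\alpha g_1\,\frac{1+\tau-2\tau f_1}{1+\tau-\tau f_1},$$
which decreases as $f_1$ increases. Hence $\Delta\ln F\le0$ away from $d$. Similarly, $\Delta\ln f_2\le0$ away from $r$. Since $F,f_2\le1$, (8) implies
$$\|\nabla(f_2F)\|^2\le\|\nabla F\|^2+\|\nabla f_2\|^2 .$$

Passing to polar coordinates and using $f_1$ as the variable,
$$\|\nabla F\|^2=2\pi\alpha\int_0^1(1+\tau-2\tau f_1)^2f_1(1-f_1)\,df_1=2\pi\alpha\Big(\frac16+\frac{\tau^2}{30}\Big).$$
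The case $\tau=0$ of this formula gives $\|\nabla f_2\|^2=\pi\alpha/3$. Thus
$$\|\nabla h\|^2\le\frac{11\pi\alpha}{15}.\tag{9}$$

*3) A bound on $s$ in terms of $b$.* The sharp Nash inequality in the plane [10] (see also [12, Thm. 1.1]) states that
$$\|\varphi\|^4\le\frac4{\pi j_{1,1}^2}\,\|\nabla\varphi\|^2\Big(\int|\varphi|\Big)^2,\qquad\varphi\in H^1\cap L^1 .$$
Here $j_{1,1}=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$.

Let $Q(s)=\|e^{s\Delta/2}g\|^2$. The heat flow preserves $\int g=a$, so
$$Q'=-\|\nabla e^{s\Delta/2}g\|^2\le-\frac{\pi j_{1,1}^2}{4a^2}\,Q^2 .$$
We have $Q(0)=(1-\beta)a$ and $Q(s)=(1-b)a$. Integrating the inequality for $1/Q$ gives
$$\frac sa\le\frac4{\pi j_{1,1}^2}\,\frac{b-\beta}{(1-\beta)(1-b)} .$$
Since $88/(15j_{1,1}^2)<0.4$, this and (9) yield
$$\lambda s\|\nabla h\|^2\le\nu\,c(b).\tag{10}$$

*4) Proof of part 4.* The Fourier multiplier of $\mathsf K$ satisfies $e^{-s|\omega|^2}\ge e^{-u}(1+u-s|\omega|^2)$, by convexity of the exponential. Therefore
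$$\langle h,\mathsf Kh\rangle\ge(1-\gamma)\|h\|^2-\eta s\|\nabla h\|^2 .$$
This also holds for $u=\infty$. Insert it in (3), and use $\langle v,\mathsf Kv\rangle\le\|v\|^2$, (7) and (10). The result is (4). ∎

### C. Proof of Theorem IV.1

Suppose that some $p\in(0,1]$ satisfies $S(p)\ge S(0)$ and $S'(p)\le0$. We derive a contradiction. This proves the first assertion, and the second follows because a maximizer of $S$ in $(0,1)$ would be such a point.

For a function $Y$ of $(r,\xi)$, write $\overline Y=\mathbb E[e^{-z}Y]/S_1(p)$. Put
$$Z=-\ln S_1(p),\qquad \mu=1-e^{-\nu b}.$$
Note that $\overline m=-S_1'(p)/S_1(p)$.

*1) Necessary conditions.* By (2), $S(p)-S(0)=p\,(S_1-e^{-\nu}\psi)$, where
$$\psi(p)=\frac{1-(1-p)e^{-\nu bp}}p=e^{-\nu bp}+\int_0^{\nu b}e^{-px}\,dx .$$
The function $\psi$ is a Laplace transform of a positive measure, hence log-convex. Also $\psi(1)=1$ and $\psi'(1)=-\mu$. It follows that $-\psi'\ge\mu\psi$ on $[0,1]$, and that $\ln\psi(p)\ge(1-p)\mu$.

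The assumption $S(p)\ge S(0)$ gives $S_1\ge e^{-\nu}\psi$. The assumption $S'(p)\le0$, together with $1/p\ge\mu$, then gives
$$-S_1'\ge-e^{-\nu}\psi'+\frac{S_1-e^{-\nu}\psi}p\ge\mu S_1 .$$
Hence
$$\overline m\ge\mu,\qquad 0\le Z\le\nu-(1-p)\mu.\tag{11}$$

If $N''\le N'$ on $[0,\infty)$, then $x\mapsto xN(-\ln x)$ is concave on $(0,1]$. Jensen's inequality then gives
$$\overline{N(z)}\le N(Z).\tag{12}$$
In particular $\overline z\le Z\le\nu$. From (3) and (11),
$$\overline y=\overline z+\overline X-p\overline m\le\nu-\mu+\overline X.\tag{13}$$

*2) Bounds on $\overline X$.* Let $M_\nu>0$ solve $M_\nu-\ln(1+M_\nu)=\nu$, and put $X_\nu=X(M_\nu)$. We first show that
$$\nu+X_\nu<2(1-e^{-\nu})\qquad(0<\nu\le1/2).\tag{14}$$
In terms of $M=M_\nu$, the right side minus the left side is
$$2-2(1+M)e^{-M}-\frac{M^2}{1+M}.$$
Its derivative has the sign of $2(1+M)^2-(2+M)e^M$. The latter function is concave, and at $M=0$ it has value $0$ and slope $1$. So the difference starts at $0$, increases, and then decreases. At $M=1.36$ it exceeds $0.004$. Since $M_{1/2}<1.36$, (14) follows.

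Call a quadruple $(\beta,\kappa,A,B)$ *admissible* if
$$X(M)+\frac{\kappa M}{(1+M)^2}\le A\big(M-\beta\ln(1+M)\big)+B\qquad\text{for all }M\ge0.\tag{15}$$
With $A_\nu=1/(1+M_\nu)$, the following four quadruples are admissible:
$$\big(0,0,\tfrac14,0\big),\quad\big(\tfrac12,\tfrac18,0.362,0\big),\quad\big(\tfrac34,\tfrac1{12},0.485,0\big),\quad\big(1,0,A_\nu,X_\nu-\nu A_\nu\big).$$

To check this, write $\tau=1/(1+M)$. The derivative in $M$ of the left side of (15) minus the right side is
$$\varphi(\tau)=\tau(1-\tau)+\kappa\tau^2(2\tau-1)-A(1-\beta\tau).$$

- For the first quadruple, $\varphi\le0$.
- For the second, $\varphi''\le-3/4$ on $[0,1]$, $\varphi(2/3)<-0.0005$ and $|\varphi'(2/3)|<0.015$. Hence $\varphi<0$.
- For the third, $\varphi''\le-7/6$ on $[0,1]$, $\varphi(3/4)=-0.00125$ and $\varphi'(3/4)=0.02$. Hence $\varphi<0$.
- For the fourth, $\varphi=(1-\tau)(\tau-A_\nu)$. The difference is thus largest at $M_\nu$, where it is zero.

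In the first three cases the difference vanishes at $M=0$, so (15) holds in all four.

Take two admissible quadruples whose entries $\beta$ and $A$ are ordered in the same way, and form a convex combination. The product $\beta A$ of the combination is at most the corresponding combination of the products. Therefore the combination is admissible, and its value of $\beta A\nu+B$ is at most the combination of the two values.

Suppose $(\beta,\kappa,A,B)$ is admissible and $0\le\kappa\le A$. Writing $\Lambda=M/\beta+\Lambda'$, with $\Lambda'\ge0$ by Lemma III.1, we obtain $X+\beta\kappa\tau^2\Lambda\le\beta Az+B$. Averaging,
$$\overline{X+\beta\kappa\tau^2\Lambda}\le\beta A\nu+B.\tag{16}$$

For $\nu\le1/2$ we have $A_\nu>1/4$. Combining the first and last quadruples gives
$$\overline X\le\beta X_\nu.\tag{17}$$

For $\nu\le1/4$ we have $M_\nu<1$, so $A_\nu>1/2$, and we may interpolate between consecutive members of the last three quadruples. The resulting $\kappa$ consists of the tangents to the concave function $(1-\beta^2)/6$ at $\beta=1/2$ and $\beta=1$. Hence $\kappa\ge(1-\beta^2)/6$, and Lemma III.1 and (16) give
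$$\overline X+\overline\epsilon\le\nu\chi(\beta)\qquad(\beta\ge1/2,\ \nu\le1/4).\tag{18}$$
Here $\chi$ is piecewise linear, with $\chi(\frac12)=0.181$, $\chi(\frac34)=0.364$ and $\chi(1)=X_\nu/\nu$.

*3) The far-field model.* Here $b=\beta$. By (11), Lemma III.1, (13) and (17), we have $\mu\le\beta(\nu-\mu+\beta X_\nu)$. Equivalently,
$$X_\nu\ge\frac{(1+\beta)(1-e^{-\beta\nu})-\beta\nu}{\beta^2}=\nu-\nu^2\int_0^1(1-x)(1+\beta)e^{-\beta\nu x}\,dx .$$
For $\nu\le1/2$, the integrand increases with $\beta\in[0,1]$. So the right side is at least its value at $\beta=1$, which is $2(1-e^{-\nu})-\nu$. This contradicts (14) and proves (c).

*4) The exact model with $\beta\ge1/2$ and $\nu\le1/4$.* Average (4), and use $\gamma\le\beta_\gamma$, (11), (13) and (18). For every $u$, this gives
$$(1+\beta_\gamma)\frac\mu\nu\le\beta_\gamma(1+\chi)+\eta\,c(b).\tag{19}$$
The choice $u=\infty$ yields
$$2\mu/\nu\le1+\chi.\tag{20}$$
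Also $\mu/\nu\ge\mu_0(b):=4(1-e^{-b/4})$.

Suppose first that $\beta\ge3/4$. The function $2(1-e^{-\nu\beta})/\nu-1-\chi(\beta)$ is concave on $[3/4,1]$. It is positive at $3/4$ because $2\mu_0(3/4)>1.367$, and at $1$ by (14). Since $b\ge\beta$, this contradicts (20).

Now let $1/2\le\beta\le3/4$, and put $b^*=0.42+0.44\beta$. We have
$$2\mu_0(b^*)>1+\chi.\tag{21}$$
Indeed, the difference is concave in $\beta$, and at the endpoints $2\mu_0(0.64)>1.182$ and $2\mu_0(0.75)>1.367$. By (20), $b\in[\beta,b^*]$.

Take $u=9/8$, so that $\gamma=0.3101\ldots$, and define
$$G(b)=(1+\beta_\gamma)\mu_0(b)-\beta_\gamma(1+\chi)-\eta\,c(b).$$
Inequality (19) implies $G(b)\le0$. The function $G$ is concave in $b$, so it suffices to show that it is positive at $\beta$ and at $b^*$.

At $b=\beta$ we need
$$\mu_0(\beta)>\frac{\beta_\gamma}{1+\beta_\gamma}(1+\chi).$$
At $\beta=1/2$ the left side exceeds $0.470$ and the right side is below $0.468$. The derivative of the left side is $e^{-\beta/4}>0.82$. That of the right side is at most
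$$\frac{0.69}{1.655^2}\cdot1.364+\frac12\cdot0.732<0.72 .$$
So the inequality holds on the whole interval.

At $b=b^*$, (21) and the identity $1-\beta_\gamma=\eta(1+u)(1-\beta)$ give
$$G(b^*)>\eta(1-\beta)\Big[\frac{(1+u)(1+\chi)}2-\frac{c(b^*)}{1-\beta}\Big].$$
The first term in the bracket exceeds $1.254$. For the second, we have
$$b^*-\beta=0.14(3-4\beta)\le0.56(1-\beta)^2 .$$
Also $\beta(1-b^*)\ge0.18$, by concavity in $\beta$. So the second term is at most $0.224/0.18<1.245$, and $G(b^*)>0$. This proves (a).

*5) The exact model with $1/3\le\beta\le1/2$ and $\nu\le1/20$.* In view of (a), this is the only remaining case of (b).

Put $\varkappa=\beta/(1-\beta)\le1$. Since $z\ge M/\beta-M$, we have $X\le M^2/2\le\varkappa^2z^2/2$. The function $N(z)=z+\varkappa^2z^2/2$ satisfies $N''\le N'$. By (3), (11) and (12),
$$\overline y\le N(Z)-p\overline m\le\nu(1+\chi_1)-\mu,\qquad\chi_1=\varkappa^2/40 .$$

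Lemma III.1 gives $m\le\zeta y+\eta\nu c(b)$, where
$$\zeta=\beta+\gamma\Big(1-\beta+\frac{\beta(1+\beta)}6\Big).$$
Moreover, $\mu/\nu\ge\mu_1(b):=b-b^2/40$ and $c(b)\le1.8(b-\beta)/(1-b)$. Averaging, we find that for every $u$,
$$G_u(\beta,b):=\mu_1(b)-\zeta\big(1+\chi_1-\mu_1(b)\big)-1.8\,\eta\,\frac{b-\beta}{1-b}\le0.\tag{22}$$

For $u=\infty$ we have $\zeta\le9/8$ and $\chi_1\le1/40$. Then (22) gives $\mu_1(b)<0.543$, so $b<0.56$.

We use $u=4/5$ for $b\in[1/3,0.46]$, and $u=5/4$ for $b\in[0.46,0.56]$. In both cases, for $\beta\in[1/3,1/2]$,
$$0<\partial_\beta\zeta\le1,\qquad\zeta\le0.75,\qquad\partial_\beta\chi_1\le0.2,\qquad0<1+\chi_1-\mu_1<0.7,\qquad\frac{1.8\,\eta}{1-b}>0.95 .$$
Hence $\partial_\beta G_u>0.95-0.7-0.15>0$, and $G_u(\beta,b)\ge G_u(1/3,b)$.

The function $G_u(1/3,b)$ is concave in $b$. At $\beta=1/3$ we have $\chi_1=1/160$ and $\zeta=1/3+20\gamma/27$. The endpoint values are as follows.

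| $u$ | $\eta$ | $\zeta$ | $b$ | $G_u(1/3,b)$ |
|---|---|---|---|---|
| 4/5 | 0.44933 | 0.47497 | 1/3 | $>0.009$ |
| 4/5 | 0.44933 | 0.47497 | 0.46 | $>0.002$ |
| 5/4 | 0.28650 | 0.59657 | 0.46 | $>0.004$ |
| 5/4 | 0.28650 | 0.59657 | 0.56 | $>0.015$ |

Thus $G_u(\beta,b)>0$, which contradicts (22). This proves (b). ∎

### D. Proof of Theorem IV.2

Write $r$ as $\varsigma$ times a fixed random vector, and let $\varsigma\to0$. Almost surely, $t\to TD^\alpha$ and $w\to0$. Hence $q$ and $v$ converge in $L^1\cap L^2$ to the translates by $d$ of $g$ and $g(1-g)$. Also, $\mathsf K$ converges strongly to the identity.

It follows that $b\to\beta$, $\Lambda\to\nu(1+\beta p)$ and $M\to\beta\nu(1+\beta p)$. By the derivative bounds in Appendix A, $S$ converges in $C^2[0,1]$ to
$$S_*(p)=e^{-\nu(1+\beta p)}\big[1+p\beta\nu(1+\beta p)\big].$$
Differentiation gives
$$S_*'(p)=\beta^2\nu\,e^{-\nu(1+\beta p)}\,p\,\big[2-\nu(1+\beta p)\big],$$
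$$S_*''(p)=\beta^2\nu\,e^{-\nu(1+\beta p)}\,\big[x(1+x)\nu^2-(1+4x)\nu+2\big],\qquad x=\beta p .$$

As a polynomial in $\nu$, the last bracket has the simple smallest root
$$\frac4{1+4x+\sqrt{1+8x^2}} .$$
This root decreases from $2$ to $\nu_c$ as $p$ goes from $0$ to $1$. If $\nu<\nu_c$, then $S_*''>0$ on $[0,1]$. If $\nu_c<\nu\le2$, then $S_*''(p)<0$ for a $p$ at which the root is slightly below $\nu$. If $\nu>2$, then $S_*''(0)<0$. This proves part 1.

Let $\nu<\nu_t=2/(1+\beta)$. Then $S_*''(0)>0$, and $S_*'>0$ on $(0,1]$. Fix a small $p_0>0$. For small $\sigma_{in}$, the function $S$ is convex on $[0,p_0]$, is strictly increasing on $[p_0,1]$, and satisfies $S(1)>S(0)$. So $p=1$ is its unique maximizer.

If $\nu>\nu_t$, then $S_*'(1)<0$, so $p=1$ is not a maximizer for small $\sigma_{in}$. If also $\nu<2$, the unique maximizer of $S_*$ is $(2-\nu)/(\beta\nu)\in(0,1)$. Uniform convergence gives part 3. ∎

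### E. Proof of Theorem IV.3

*1) The limit of low density.* Since $0\le M\le\Lambda$,
$$\big|1-(1+M)e^{-\Lambda}-(\Lambda-M)\big|\le\Lambda\min\{1,\Lambda\}.$$
Moreover, $\Lambda/\lambda$ is at most a constant times $(D+|r|)^2$. By dominated convergence, $P(p)/\lambda$ converges as $\lambda\to0$, uniformly in $p$, to
$$\Pi(p)=(1-p)(a_0+pb_0)+p(a_1+pb_1).\tag{23}$$
Here $a_0=a$ and $b_0=ab$. With $h=q-v$, the other two coefficients are
$$a_1=\mathbb E\int h,\qquad b_1=a_1-\mathbb E\big[\langle h,\mathsf Kh\rangle-\langle v,\mathsf Kv\rangle\big].$$

*2) Proof of part 1.* Put $T=\theta^\alpha$ and let $\alpha\to\infty$. Then $t^{1/\alpha}\to\theta\min\{1,|r-d|\}$. Almost everywhere, $v\to0$ and $h$ tends to the indicator of
$$U=B(r,\theta|r|)\cup B\big(d,\theta\min\{1,|r-d|\}\big).$$
We have $0\le h,v\le g_1+g_2$. For $\alpha\ge4$, each $g_i$ is at most $\min\{1,\theta^4(1+|r|)^4/\rho^4\}$ at distance $\rho$ from its center. Dominated convergence shows that the coefficients in (23) converge. For the rest of this part, $\Pi$ and its coefficients denote the limits, which are
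$$a_0=\pi\theta^2,\qquad b_0=\mathbb E\,\ell(\theta,|k|),\qquad a_1=\mathbb E|U|,\qquad b_1=\mathbb E|(U+k)\setminus U| .$$
Here $k$ is independent of $r$, and
$$\ell(\rho,l)=\int_0^l\sqrt{(4\rho^2-x^2)_+}\;dx$$
is the area of the part of a disc of radius $\rho$ not covered by its translate by a vector of length $l$.

We expand as $\varsigma\to0$, uniformly in $\theta\in[0.49,0.51]$. The complement of the event $\{|r|,|k|\le1/10\}$ contributes $O(\varsigma^3)$. On this event, the first disc of $U$ and its translate by $k$ are disjoint from the second disc and its translate. Their contributions therefore add.

Since $\phi_0=\pi$, the first coordinate $r_1$ of $r$ is nonnegative. So
$$\min\{1,|r-d|\}=1-r_1+O(|r|^2).$$
We also have $\mathbb Er_1=\varsigma\sqrt{2/\pi}$ and $\mathbb E|k|=\varsigma\sqrt{\pi/2}$. For $\rho$ bounded away from zero, $\ell(\rho,l)=2\rho l+O(l^3)$.

The contribution of the disc around $r$ can be computed exactly. Since $|r|^2$ is exponential,
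$$\mathbb E\sqrt{(4\theta^2|r|^2-x^2)_+}=\sqrt{2\pi}\,\theta\varsigma\,e^{-x^2/(8\theta^2\varsigma^2)} .$$
Integrating against $\mathbb P(|k|>x)=e^{-x^2/(2\varsigma^2)}$ gives
$$\mathbb E\,\ell(\theta|r|,|k|)=\frac{2\pi\theta^2\varsigma^2}{\sqrt{1+4\theta^2}} .$$

Collecting terms, we obtain $b_0=\sqrt{2\pi}\,\theta\varsigma+O(\varsigma^3)$ and
$$b_1-b_0=2\theta\Big(\frac{\pi\theta}{\sqrt{1+4\theta^2}}-1\Big)\varsigma^2+O(\varsigma^3),\tag{24}$$
$$a_1+b_1-a_0=\sqrt{2\pi}\,\theta(1-2\theta)\,\varsigma+O(\varsigma^2).\tag{25}$$

The coefficient in (24) is positive on $[0.49,0.51]$, because $\theta^2>1/(\pi^2-4)$ there. The coefficient in (25) changes sign at $\theta=1/2$. Fix a small $\varsigma$. By continuity in $\theta$, some $\theta\in(0.49,0.51)$ satisfies $a_1+b_1=a_0$ and $b_1>b_0$. For this $\theta$,
$$\Pi(p)=a_0-(b_1-b_0)\,p(1-p).$$
Part 1 follows for all large $\alpha$, with $\delta_0=(b_1-b_0)/(8a_0)$.

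*3) Proof of part 2.* We return to a fixed $\alpha\ge4$. We have $h\ge g_1^2=g_1-f_1g_1$ and $0\le v\le f_1g_1$. The kernel of $\mathsf K$ is positive, so
$$\langle h,\mathsf Kh\rangle-\langle v,\mathsf Kv\rangle\ge\langle g_1,\mathsf Kg_1\rangle-2\langle f_1g_1,\mathsf Kg_1\rangle=(1-t\partial_t)\langle g_1,\mathsf Kg_1\rangle .$$
The Gaussian kernel is radially decreasing. Rescaling both integration variables by $t^{1/\alpha}$ therefore shows that $t^{-2\beta}\langle g_1,\mathsf Kg_1\rangle$ decreases in $t$. Since $2\beta\le1$, the right side above is nonnegative.

Hence $b_1\le a_1$, and so $a_1+pb_1\ge\frac{1+p}2(a_1+b_1)$. Since $b_0\ge0$, (23) gives
$$\Pi(p)\ge(1-p)\Pi(0)+\frac{p(1+p)}2\,\Pi(1)\ge\Big(1-\frac{p(1-p)}2\Big)\min\{\Pi(0),\Pi(1)\}.$$
The factor on the right is at least $7/8$. ∎

## References

[1] A. Altieri, L. Rey Vega, P. Piantanida and C. G. Galarza, "Analysis of a cooperative strategy for a large decentralized wireless network," arXiv:1203.3287.

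[2] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 5, pp. 572–584, 1979.

[3] F. Baccelli, B. Błaszczyszyn and P. Mühlethaler, "An Aloha protocol for multihop mobile wireless networks," *IEEE Trans. Inf. Theory*, vol. 52, no. 2, pp. 421–436, 2006.

[4] A. Altieri, L. Rey Vega, P. Piantanida and C. G. Galarza, "On the outage probability of the full-duplex interference-limited relay channel," arXiv:1403.7317.

[5] R. Tanbourgi, H. Jäkel and F. K. Jondral, "Cooperative relaying in a Poisson field of interferers: A diversity order analysis," arXiv:1305.3537.

[6] A. Crismani, U. Schilcher, G. Brandner, S. Toumpis and C. Bettstetter, "Cooperative relaying in wireless networks under spatially and temporally correlated interference," arXiv:1308.0490.

[7] Z. Tong and M. Haenggi, "Throughput analysis for full-duplex wireless networks with imperfect self-interference cancellation," arXiv:1502.07404.

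[8] K. Bezdek and R. Connelly, "Pushing disks apart: The Kneser–Poulsen conjecture in the plane," *J. Reine Angew. Math.*, vol. 553, pp. 221–236, 2002; arXiv:math/0108098.

[9] J. Nash, "Continuity of solutions of parabolic and elliptic equations," *Amer. J. Math.*, vol. 80, pp. 931–954, 1958.

[10] E. A. Carlen and M. Loss, "Sharp constant in Nash's inequality," *Int. Math. Res. Not.*, no. 7, pp. 213–215, 1993.

[11] J. F. C. Kingman, *Poisson Processes*. Oxford University Press, 1993.

[12] E. Bouin, J. Dolbeault and C. Schmeiser, "A variational proof of Nash's inequality," *Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur.*, vol. 31, no. 1, pp. 211–223, 2020; arXiv:1811.12770.
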